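\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\tuple}[1]{{\langle#1\rangle}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bb}{\mathbb{B}}

\begin{document}

\title{Improved Lower Bounds on the Depth of\\ Sorting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Improved Lower Bounds on the Depth of Sorting Networks}
\institute{}
\maketitle

\begin{abstract}
This paper raises the lower bounds on the least depth $V(n)$ of a sorting network with $n$ inputs, both for small $n$ and asymptotically. We first show that $V(n)\geq V(\lceil n/2\rceil)+2$ for all $n\geq 3$. Combined with the known values of $V(13)$ and $V(17)$, this gives $V(25)\geq 11$ and $V(33)\geq 12$; the best lower bound for $25\leq n\leq 32$ had been $10$. We then use a potential function to prove that $V(n)\geq c\log_2 n-O(\log\log n)$, where $c=\log(8/3)/\log(4/3)>3.409$. The previous constant, $3.27$, dates from 1995. Both arguments can be checked by hand.
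\end{abstract}

\section{Introduction}

Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that $n$ numbers can be sorted in $O(\log n)$ parallel steps by a sequence of comparisons fixed in advance. Such a sequence is called a sorting network, and its number of steps is its depth. The least possible depth $V(n)$ is thus known up to a constant factor, but the factor is large. Later versions of the construction~\cite{Paterson,Chvatal} still need more than $1000\log n$ steps, and in practice one uses networks of depth $O(\log^2 n)$~\cite{Batcher}. (All logarithms in this paper are binary.) Our subject is lower bounds on $V(n)$.

The values of $V(n)$ for $n\leq 8$ appear in Knuth's book~\cite{Knuth}. Further values have come from computer searches. Parberry~\cite{Parberry} proved $V(9)=V(10)=7$. Bundala and Z\'avodn\'y~\cite{BZ} used a SAT solver to prove $V(11)=V(12)=8$ and $V(13)=\dots=V(16)=9$. An extension of their method gave $V(17)=10$~\cite{EM,CCEMS}. In the recent table of Wang~\cite{Wang}, the lower bound remains $10$ for all $17\leq n\leq 32$. For large $n$, Yao~\cite{Yao} proved in 1980 that $V(n)\geq(2.41-o(1))\log n$. In 1995 Kahale, Leighton, Ma, Plaxton, Suel and Szemer\'edi~\cite{KLMPSS} raised the constant to $3.27$, and we know of no later improvement.

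We improve the lower bounds in both ranges. First we show that the initial two layers of any network can be made useless by fixing half of the inputs. It follows that
\[
V(n)\geq V(\lceil n/2\rceil)+2\qquad(n\geq 3),
\]
which yields new bounds from $n=25$ onwards. We then assign a weight to each channel after each layer and prove that a suitable norm of these weights decreases slowly. It follows that
\[
V(n)\geq c\log n-c\log\log n-19,\qquad c=\frac{\log(8/3)}{\log(4/3)}=3.4094\ldots
\]

Neither proof involves a search. In particular, the first inequality gives a short proof of $V(9)\geq 7$, which was originally obtained on a supercomputer. We do not determine any new exact value of $V(n)$, nor the true asymptotic constant.

\section{Sorting Networks}

We use the terminology of~\cite{BZ}. A \defemph{comparator} $\tuple{i,j}$ on channels $i<j$ sends the smaller of its two values to channel $i$ and the larger to channel $j$. A \defemph{layer} is a set of comparators no two of which share a channel. A \defemph{comparator network} of \defemph{depth} $d$ on channels $1,\dots,n$ is a sequence $C=\tuple{L_1,\dots,L_d}$ of layers. For an input $x$ we write $C_k(x)$ for the vector of values after the first $k$ layers, so $C_0(x)=x$. We call $C$ a \defemph{sorting network} if $C_d(x)$ is non-decreasing for every $x$. The least depth of a sorting network on $n$ channels is $V(n)$, a non-decreasing function of $n$. We write $\bb=\{0,1\}$.

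Three properties of comparator networks follow directly from the definition. They are monotone: if $x\leq y$ entrywise then $C_k(x)\leq C_k(y)$. They leave a sorted input unchanged in every layer. Finally, they commute with applying a non-decreasing function to all entries.

In a \defemph{generalised} network a comparator $\tuple{i,j}$ may also have $i>j$; the minimum still goes to channel $i$. Such a network is a \defemph{generalised sorting network} if one fixed permutation of the channels puts its output on every Boolean input into sorted order. We need the following standard fact (see also \cite[Lemma~3]{BZ}).

\begin{lemma}[\cite{Knuth}]\label{lem:untangle}
If there is a generalised sorting network with $m$ channels and depth $e$, then $V(m)\leq e$.
\end{lemma}

\subsection{Known Bounds on $V(n)$}

Fig.~\ref{fig:bounds} lists the bounds for $11\leq n\leq 32$, taken from~\cite{Wang}, next to ours. The only entries used in our proofs are $V(13)=9$~\cite{BZ} and $V(17)=10$~\cite{EM,CCEMS}, and these are needed only for Corollary~\ref{cor:small}.

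\begin{figure}
\centering
{\setlength{\tabcolsep}{1.6mm}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$n$ & 11--12 & 13--16 & 17 & 18--20 & 21--24 & 25--28 & 29--32\\
\hline
Upper bound & 8 & 9 & 10 & 11 & 12 & 13 & 14\\
\hline
Previous lower bound & 8 & 9 & 10 & 10 & 10 & 10 & 10\\
\hline
New lower bound & -- & -- & -- & -- & -- & 11 & 11\\
\hline
\end{tabular}}
\caption{Bounds on $V(n)$. A dash marks an entry that we leave unchanged.}
\label{fig:bounds}
\end{figure}

Section~\ref{sec:restriction} contains the lemmas for small $n$ and Section~\ref{sec:potential} those for large $n$. The two sections are independent, and the theorems are derived in Section~\ref{sec:results}.

\section{Reduction to Fewer Channels}
\label{sec:restriction}

Fixing some inputs of a sorting network leaves a network that sorts the other inputs. This idea is classical~\cite{Knuth}. It underlies the subnetwork condition of~\cite{BZ}, and Plaxton and Suel~\cite{PS} used it to keep a large set of inputs from being compared with one another. We show that half of the inputs can always be kept apart for two layers.

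\subsection{Fixing Inputs}

A \defemph{pattern} is a vector $y\in\{0,*,1\}^n$. We order the symbols by $0<*<1$, so that a network can be evaluated on a pattern. A comparator of $L_k$ is \defemph{active} for $y$ if both of its channels carry $*$ in $C_{k-1}(y)$.

\begin{lemma}\label{lem:restrict}
Let $C$ be a sorting network and let $y$ be a pattern with $m\geq 1$ stars. If at most $e$ layers of $C$ contain a comparator active for $y$, then $V(m)\leq e$.
\end{lemma}
\begin{proof}
For $t\in\bb^m$ let $y[t]$ be $y$ with its stars replaced by $t_1,\dots,t_m$. We build a generalised network $D$ on $m$ channels, layer by layer, and label the stars of each $C_k(y)$ bijectively by $1,\dots,m$. We maintain the following property: for all $t$, the vector $C_k(y[t])$ is obtained from $C_k(y)$ by replacing the star labelled $a$ with $D_k(t)_a$. For $k=0$ we label the stars in order.

Consider a comparator $\tuple{i,j}\in L_{k+1}$.
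\begin{itemize}
\item If channels $i$ and $j$ carry stars labelled $a$ and $b$, we add $\tuple{a,b}$ to layer $k+1$ of $D$ and leave the labels in place.
\item If one channel carries a star and the other a constant, the star exits on channel $j$ when the constant is $0$ and on channel $i$ when it is $1$. Substituting either Boolean value for the star before or after the comparator gives the same result, so we let the label follow the star.
\item If both channels carry constants, there is nothing to do.
\end{itemize}
In each case the property is preserved.

Since $C_d(y[t])$ is sorted, $D_d(t)$ is sorted when read in the final order of the labels, and this order does not depend on $t$. So $D$ is a generalised sorting network. At most $e$ of its layers are non-empty. We delete the others and apply Lemma~\ref{lem:untangle}.
\qed
\end{proof}

\subsection{First Two Layers}

\begin{lemma}\label{lem:two}
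Let $C$ be a comparator network with $n$ channels and depth at least two. There is a pattern with $\lceil n/2\rceil$ stars for which no comparator of $L_1$ or $L_2$ is active.
\end{lemma}
\begin{proof}
Regard the comparators of $L_1\cup L_2$ as the edges of a graph on the channels. This graph is a union of two matchings, so it is bipartite and has an independent set $I$ of size $\lceil n/2\rceil$. Put $y_i=*$ for $i\in I$. For $i\notin I$, put $y_i=1$ if $i$ is the larger channel of a comparator of $L_1$, and $y_i=0$ otherwise.

Every comparator $\tuple{i,j}\in L_1$ has a channel outside $I$, so $y_i=0$ or $y_j=1$. Hence $C_1(y)=y$, and the stars enter both layers on the channels of $I$. No comparator of these layers has both of its channels in $I$.
\qed
\end{proof}

\begin{example}
For $L_1=\{\tuple{1,2},\tuple{3,4}\}$ and $L_2=\{\tuple{1,3},\tuple{2,4}\}$ the graph is a $4$-cycle. The independent set $I=\{2,3\}$ gives the pattern $0{*}{*}1$.
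\end{example}

\section{A Potential for Sorting Networks}
\label{sec:potential}

Throughout this section $C=\tuple{L_1,\dots,L_d}$ is a sorting network with $n$ channels. We measure how many entries of a sorted input must be changed to put a $1$ on a given channel. The rules obeyed by this quantity are a version of Yao's weight argument~\cite{Yao}, and combining them with the small fan-out of the last layers is the approach of Kahale et al.~\cite{KLMPSS}. We do not claim the ideas of Sections~\ref{sec:costs} and~\ref{sec:last} as new. The new step is in Section~\ref{sec:layer}: we add up the contributions of all sorted inputs to one channel, and raise this sum to a power $p>1$ before summing over the channels.

\subsection{Costs}
\label{sec:costs}

Let $s_r=0^r1^{n-r}$. For $X\subseteq\{1,\dots,r\}$ let $s_r+X$ be the input obtained from $s_r$ by setting the entries in $X$ to $1$. For $1\leq i\leq r\leq n$ and $0\leq k\leq d$ define the \defemph{cost}
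\[
a_k(i,r)=\min\bigl\{\,|X| \;:\; X\subseteq\{1,\dots,r\},\ C_k(s_r+X)_i=1\,\bigr\}.
\]
The set $X=\{1,\dots,r\}$ always qualifies. The empty set never does, because $C_k(s_r)=s_r$. So costs are positive integers, and $a_0(i,r)=1$. A channel not used in $L_{k+1}$ keeps its costs.

\begin{lemma}\label{lem:rules}
Let $\tuple{i,j}\in L_{k+1}$. Then
\begin{align*}
a_{k+1}(j,r)&\leq\min\bigl(a_k(i,r),a_k(j,r)\bigr) &&\text{for } r\geq j,\\
a_{k+1}(i,r)&\leq 2\max\bigl(a_k(i,r),a_k(j,r)\bigr) &&\text{for } r\geq j,\\
a_{k+1}(i,r)&\leq a_k(i,r) &&\text{for } i\leq r<j.
\end{align*}
\end{lemma}
\begin{proof}
Let $r\geq j$, and let $X$ and $Y$ attain $a_k(i,r)$ and $a_k(j,r)$. On either of the inputs $s_r+X$ and $s_r+Y$ the comparator receives at least one $1$, so it outputs $1$ on channel $j$. On $s_r+(X\cup Y)$ it receives two ones by monotonicity, so it outputs $1$ on channel $i$.

Now let $i\leq r<j$, and let $X$ attain $a_k(i,r)$. Since $C_k(s_r)_j=1$, monotonicity gives $C_k(s_r+X)_j=1$. So the comparator again receives two ones.
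\qed
\end{proof}

\subsection{Last Layers}
\label{sec:last}

If few layers remain, a misplaced $1$ cannot be far from where it belongs. This forces most costs to be large.

\begin{lemma}\label{lem:far}
For all $1\leq i\leq r\leq n$ and $0\leq k\leq d$ we have
\[
a_k(i,r)\geq r-i+2-2^{d-k}.
\]
\end{lemma}
\begin{proof}
Let $X$ attain $a_k(i,r)$. The input $x=s_r+X$ has $z=r-a_k(i,r)$ zeros, and we must show that $z+2-i\leq 2^{d-k}$. This is clear if $z<i$, so assume $z\geq i$.

We apply $C$ to permutations of $1,\dots,n$ and look at the value on channel $i$ after layer $k$. For the identity this value is $i$. Choose a permutation $\pi$ whose entries greater than $z$ are exactly in the positions where $x$ is $1$. Since $C_k(x)_i=1$, the value for $\pi$ is at least $z+1$.

We can pass from the identity to $\pi$ by repeatedly exchanging the positions of two consecutive values. One exchange alters each input entry by at most $1$. Taking minima and maxima preserves this bound, so the value on channel $i$ also changes by at most $1$. Hence each of $i,i+1,\dots,z+1$ appears on channel $i$ after layer $k$ for some permutation.

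The value $v$ must leave the network on channel $v$. In each layer a value has at most two possible next channels, so at most $2^{d-k}$ outputs can be reached from channel $i$ after layer $k$. Therefore $z+2-i\leq 2^{d-k}$.
\qed
\end{proof}

\subsection{Effect of One Layer}
\label{sec:layer}

We fix the constants
\[
p=\log\tfrac83=1.415\ldots,\qquad \sigma=1/p,\qquad \eta=2^{-\sigma},\qquad \beta=2^{1-\sigma}=1.225\ldots
\]
They satisfy $2^{1-p}=3/4$, $\eta^p=1/2$, $\eta>1/2$ and $\beta^p=4/3$.

For a cutoff $T\geq 1$ and a positive integer $a$, let $w_T(a)=a^{-\sigma}$ if $a\leq T$, and $w_T(a)=0$ otherwise. The function $w_T$ is non-increasing, and
\begin{equation}\label{eq:w}
w_{2T}(a)\geq w_T(a),\qquad w_{2T}(2a)=\eta\,w_T(a).
\end{equation}
The \defemph{weight} of channel $i$ after layer $k$ is
\[
W_k^T(i)=\sum_{r=i}^{n} w_T\bigl(a_k(i,r)\bigr).
\]
We measure the vector of weights in the norm $\norm{W}=\bigl(\frac1n\sum_{i=1}^n|W(i)|^p\bigr)^{1/p}$.

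A comparator can reduce this norm in two ways. If its channels have equal costs, the costs on one output may double. If channel $i$ has all the weight, the comparator may divide that weight between the outputs, since the terms with $r<j$ stay on channel $i$ and the others pass to channel $j$. The constants are chosen so that either event can multiply the sum of the two $p$-th powers by $3/4$. The next inequality shows that no mixture of the two does better.

\begin{lemma}\label{lem:ineq}
If $0\leq B\leq A$ and $S\geq 0$, then
\[
A^p+(S+\eta B)^p\geq\tfrac34\bigl((A+S)^p+B^p\bigr).
\]
\end{lemma}
\begin{proof}
Fix $A$ and $S$, and let $F(B)$ be the left side minus the right side. For $B>0$,
\[
F'(B)=pB^{p-1}\Bigl(\eta\,(S/B+\eta)^{p-1}-\tfrac34\Bigr).
\]
The bracket is non-increasing in $B$, so $F'$ can change sign only from positive to negative. Thus the minimum of $F$ on $[0,A]$ is attained at an endpoint.

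For $B=0$, convexity gives $A^p+S^p\geq 2^{1-p}(A+S)^p=\frac34(A+S)^p$.

For $B=A>0$, we may scale to $A=1$. We then need $G(S)\geq 0$, where
\[
G(S)=\tfrac14+(S+\eta)^p-\tfrac34(1+S)^p.
\]
We have $G(0)=\frac14+\frac12-\frac34=0$. As $\eta>1/2$, we have $S+\eta\geq(1+S)/2$, and so $(S+\eta)^{p-1}\geq\frac34(1+S)^{p-1}$. This says that $G'(S)\geq 0$.
\qed
\end{proof}

\begin{lemma}\label{lem:layer}
For $0\leq k<d$ and $T\geq 1$ we have $\norm{W_k^T}\leq\beta\,\norm{W_{k+1}^{2T}}$.
\end{lemma}
\begin{proof}
Write $W=W_k^T$ and $W'=W_{k+1}^{2T}$. As $\beta^p=4/3$, we must show that $\sum_i W'(i)^p\geq\frac34\sum_i W(i)^p$. If channel $i$ is unused in $L_{k+1}$, then $W'(i)\geq W(i)$ by~\eqref{eq:w}. It remains to treat the two channels of a comparator $\tuple{i,j}\in L_{k+1}$.

Put $u_r=w_T(a_k(i,r))$ for $r\geq i$ and $v_r=w_T(a_k(j,r))$ for $r\geq j$, and let
\[
A=\sum_{r=j}^n\max(u_r,v_r),\qquad B=\sum_{r=j}^n\min(u_r,v_r),\qquad S=\sum_{r=i}^{j-1}u_r.
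\]
Then $0\leq B\leq A$. Applying Lemma~\ref{lem:rules} and~\eqref{eq:w} to each term gives
\[
W'(j)\geq A,\qquad W'(i)\geq S+\eta B.
\]
The old weights $W(i)$ and $W(j)$ are both at least $B$, and their sum is $A+S+B$. By convexity of the $p$-th power,
\[
W(i)^p+W(j)^p\leq(A+S)^p+B^p.
\]
Lemma~\ref{lem:ineq} now gives $W'(i)^p+W'(j)^p\geq\frac34\bigl(W(i)^p+W(j)^p\bigr)$.
\qed
\end{proof}

\subsection{Lowering the Cutoff}

Lemma~\ref{lem:layer} doubles the cutoff, but we want it to fall to $1$ by the last layer. Lowering it loses little weight, because by Lemma~\ref{lem:far} few costs lie in the affected range.

\begin{lemma}\label{lem:cutoff}
Let $0\leq k\leq d$ and $R=2^{d-k}$. Then $\norm{W_k^{4R}}\leq\norm{W_k^{R}}+5\beta^{d-k}$.
\end{lemma}
\begin{proof}
The difference $W_k^{4R}(i)-W_k^R(i)$ is the sum of $a_k(i,r)^{-\sigma}$ over those $r$ with $R<a_k(i,r)\leq 4R$. By Lemma~\ref{lem:far} each such $r$ satisfies $0\leq r-i\leq 5R-2$. So there are fewer than $5R$ terms, each smaller than $R^{-\sigma}$. The difference therefore lies between $0$ and $5R^{1-\sigma}=\beta^{d-k}\cdot 5$ for every $i$, and the claim follows from the triangle inequality.
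\qed
\end{proof}

\section{Results}
\label{sec:results}

We begin with the bounds for small $n$.

\begin{theorem}\label{thm:doubling}
For every $n\geq 3$ we have $V(n)\geq V(\lceil n/2\rceil)+2$.
\end{theorem}
\begin{proof}
Take a sorting network with $n$ channels and depth $d=V(n)$. Its last output depends on all $n\geq 3$ inputs, so $d\geq 2$. For the pattern given by Lemma~\ref{lem:two}, at most $d-2$ layers contain an active comparator. By Lemma~\ref{lem:restrict}, $V(\lceil n/2\rceil)\leq d-2$.
\qed
\end{proof}

The theorem holds with equality for $n=3,5,6,9,10$. Starting from $V(2)=1$ it gives $V(3)\geq 3$, $V(5)\geq 5$ and $V(9)\geq 7$, the last being the result of~\cite{Parberry}. Starting from $V(13)=9$ and $V(17)=10$, induction on $k$ gives the following bounds.

\begin{corollary}\label{cor:small}
Let $k\geq 0$ be an integer. Then $V(n)\geq 9+2k$ for $n>12\cdot 2^k$, and $V(n)\geq 10+2k$ for $n>16\cdot 2^k$. In particular,
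\[
V(25)\geq 11,\quad V(33)\geq 12,\quad V(49)\geq 13,\quad V(65)\geq 14,\quad V(97)\geq 15.
\]
\end{corollary}

For large $n$ the potential of Section~\ref{sec:potential} gives more.

\begin{theorem}\label{thm:main}
If a sorting network with $n$ channels has depth $d$, then
\[
n+1\leq(10d+2)\,\beta^d .
\]
Consequently, with $c=1/\log\beta=\log(8/3)/\log(4/3)=3.4094\ldots$, for every $n\geq 2$ we have
\[
V(n)\geq c\log n-c\log\log n-19 .
\]
\end{theorem}
\begin{proof}
Let $R_k=2^{d-k}$ and $\Phi_k=\norm{W_k^{R_k}}$. Note that $2R_k=4R_{k+1}$. For $0\leq k<d$, Lemma~\ref{lem:layer} followed by Lemma~\ref{lem:cutoff} gives
\[
\Phi_k\leq\beta\,\norm{W_{k+1}^{4R_{k+1}}}\leq\beta\,\Phi_{k+1}+5\beta^{d-k}.
\]
Multiplying by $\beta^k$ and summing over $k$, we obtain
\[
\Phi_0\leq\beta^d\,\Phi_d+5d\,\beta^d .
\]

Before the first layer all costs are $1$, so channel $i$ has weight $n-i+1$. Our norm is at least the arithmetic mean, and hence $\Phi_0\geq(n+1)/2$. After the last layer the cutoff is $1$, and $a_d(i,r)\geq r-i+1$ by Lemma~\ref{lem:far}. Only $r=i$ can contribute to the weight of channel $i$, and hence $\Phi_d\leq 1$. This proves the first inequality.

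For the second, let $d=V(n)$. Since $c<4$, we may assume that $d\leq 4\log n$. Then $10d+2\leq 42\log n$, and taking logarithms gives $d\geq c\log n-c\log(42\log n)$. Finally, $c\log 42<19$.
\qed
\end{proof}

The gain over~\cite{KLMPSS} comes from the choice of norm. With $p=1$, the factor $3/4$ in Lemma~\ref{lem:ineq} becomes $(1+2^{-\sigma})/2$. The best choice is then $2^\sigma=(1+\sqrt5)/2$, and our argument returns the earlier constant $1/(1-\sigma)=3.27\ldots$

No other parameters $0<\sigma'<1$ and $p'\geq 1$ do better than ours. To obtain a base smaller than $\beta$ in Lemma~\ref{lem:cutoff} we would need $\sigma'>\sigma$. To obtain one in Lemma~\ref{lem:layer}, the case $(A,B,S)=(1,0,1)$ of Lemma~\ref{lem:ineq} would force $p'<p$. But then the case $(A,B,S)=(1,1,0)$ fails, because the $p'$-th power mean of $1$ and $2^{-\sigma'}$ is smaller than the $p$-th power mean of $1$ and $2^{-\sigma}$, which is $1/\beta$.

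We have no reason to believe that $c$ is the true constant, and the gap to the known constructions remains very large. The main problem we leave open is to determine the asymptotic behaviour of $V(n)/\log n$. Among small cases, the first undecided one is still whether $V(18)$ is $10$ or $11$.

\end{document}
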